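\documentclass{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{A Short Proof of the Existence\\ of Secure Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
A Nash equilibrium is secure if no player can, at no cost to himself, harm one opponent without benefiting another. De Pril, Flesch, Kuipers, Schoenmakers and Vrieze proved that such an equilibrium exists in every multi-player perfect information game with probabilistic transitions, countably many states, finite action sets and bounded continuous payoffs. Their proof passes through an infinite sequence of restricted games and its limit. We give a short, self-contained proof that replaces this construction by one monotone fixed point per player, taken in a product of lexicographically ordered rectangles. It uses no topology on strategies and no earlier existence theorem for values or equilibria. For completeness, we also derive their second theorem, on deterministic games with finitely many payoffs, directly from Borel determinacy.
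\end{abstract}

\section{Introduction}

\noindent\textbf{The game:} We consider games of infinite duration in which finitely many players move one at a time and observe the whole past. The player in charge of the current state picks an action, after which chance picks the next state. Payoffs are functions of the entire play. Discounted games and games of finite horizon are the standard examples in which these functions are continuous.\smallskip

\noindent\textbf{Nash equilibrium:} There is a classical way to build a Nash equilibrium in such games, due to Mertens and Neyman (see \cite{Mer87}, and also Thuijsman and Raghavan \cite{TR97}). Each player acts as if all the others had united against him, and the others do unite against the first player who acts differently. The construction requires a solution of the zero-sum game between each player and the coalition of his opponents.\smallskip

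\noindent\textbf{Secure equilibrium:} Chatterjee, Henzinger and Jurdzi\'nski \cite{CHJ06} proposed secure equilibrium as a model of players who care first about their own payoff, and then about lowering the payoffs of the others. Existence results for two players and deterministic transitions can be found in \cite{CHJ06,BBDG13,BMR14,LMS17}. Le Roux and Pauly \cite{LP21} obtain secure equilibria by transfer from the determinacy of win/lose games.

De Pril, Flesch, Kuipers, Schoenmakers and Vrieze \cite{DFKSV14} proved existence for any finite number of players, with probabilistic transitions and bounded continuous payoffs. Theirs is the only proof of this theorem that we know of. It starts from the compactness of the strategy spaces, the continuity of expected payoffs, and a cited theorem on subgame-perfect optimal strategies. It then deletes suboptimal actions in infinitely many rounds, shows that the values converge to those of the limit game, and minimizes the sum of the payoffs in that game. The minimizer is sustained by two kinds of punishment.\smallskip

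\noindent\textbf{Our contribution:} We prove the same theorem without any of these steps. We record each player's two objectives as a point in the plane, and attach to every state the smallest rectangle containing the points that are still possible. These rectangles do two jobs. They are complete lattices in the lexicographic order, so the optimality equations have a solution inside them. They also shrink to a point along every play, so this solution controls the actual payoffs. The classical threat construction then gives a secure equilibrium.

Several ingredients are borrowed. The closest work is by Bruy\`ere, Meunier and Raskin \cite{BMR14}. Building on \cite{BDS13}, they apply the threat construction to lexicographic zero-sum games in order to get secure equilibria, for two players on finite graphs without chance. Chatterjee, Katoen, Weininger and Winkler \cite{CKWW20} solve finite zero-sum stochastic games with lexicographic reachability and safety objectives, one objective at a time, and use the order completeness of the lexicographic cube to define values. The fixed point theorem is that of Knaster and Tarski \cite{Tar55}, whose use for real-valued stochastic games is standard (see e.g.\ \cite{EPRY20}). What we add is its application to the shrinking rectangles, which treats both objectives at once for all bounded continuous payoffs.\smallskip

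\noindent\textbf{Structure of the paper:} Section~\ref{sec:model} fixes the notation and Section~\ref{sec:results} states the two theorems of \cite{DFKSV14}. The new proof is in Section~\ref{sec:proof1}. Section~\ref{sec:proof2} treats the deterministic theorem, and Section~\ref{sec:ccl} comments on the method.

\section{The Model}\label{sec:model}

We use the two models of \cite{DFKSV14}. As is done there, we identify each history with a state, so that the game is played on a tree.

\subsection{Games with Probabilistic Transitions}

A game consists of:
\begin{enumerate}
\item A finite set $N$ of at least two players.
\item A countable set $S$ of states, with an initial state $\widetilde{s}$.
\item For each $s\in S$, a player $c(s)\in N$ who controls $s$, and a finite nonempty set $A(s)$ of actions.
\item For each $s\in S$ and $a\in A(s)$, a set $S(s,a)\subseteq S$ of successors and a probability distribution $q(s,a)$ on it. Exactly one finite path of states and actions leads from $\widetilde{s}$ to any given state.
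\item For each $i\in N$, a bounded Borel payoff function $u_i:\mathcal{P}\to\mathbb{R}$.
\end{enumerate}
Here $\mathcal{P}$ is the set of plays, that is, of sequences $(s^0,a^0,s^1,a^1,\ldots)$ with $s^0=\widetilde{s}$, $a^n\in A(s^n)$ and $s^{n+1}\in S(s^n,a^n)$. Its topology is generated by the sets $\mathcal{C}(s)$, where $\mathcal{C}(s)$ consists of the plays that pass through $s$.\smallskip

\noindent\textbf{Strategies:} A strategy $\sigma_i$ of player $i$ selects an action at each state that he controls. Thus a strategy profile $\sigma$ is just a choice of $\sigma(s)\in A(s)$ for all $s\in S$. Replacing player $i$'s strategy in $\sigma$ by $\tau_i$ gives the profile $(\tau_i,\sigma_{-i})$. Using $\sigma$ from a state $s$ onwards generates a random play in $\mathcal{C}(s)$. We write $u_i(\sigma|s)$ for the resulting expectation of $u_i$, and put $u_i(\sigma)=u_i(\sigma|\widetilde{s})$.\smallskip

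\noindent\textbf{Secure equilibrium:} A profile $\sigma^*$ is a \emph{Nash equilibrium} if $u_i(\tau_i,\sigma^*_{-i})\leq u_i(\sigma^*)$ for all $i$ and $\tau_i$. It is a \emph{secure equilibrium} if, moreover, there are no $i$ and $\tau_i$ such that $u_i(\tau_i,\sigma^*_{-i})=u_i(\sigma^*)$ and $u_j(\tau_i,\sigma^*_{-i})\leq u_j(\sigma^*)$ for all $j\neq i$, with strict inequality for some $j$.

Let $\preceq$ be the lexicographic order on $\mathbb{R}^2$: we have $(\alpha,\beta)\preceq(\alpha',\beta')$ if $\alpha<\alpha'$, or if $\alpha=\alpha'$ and $\beta\leq\beta'$. Define
$$U_i=\Bigl(u_i,\ -\sum_{j\neq i}u_j\Bigr):\mathcal{P}\to\mathbb{R}^2,$$
and let $U_i(\sigma|s)$ and $U_i(\sigma)$ be its expectations, taken coordinatewise. A profile $\sigma^*$ is a \emph{sum-secure equilibrium}, in the terminology of \cite{DFKSV14}, if
\begin{equation}\label{eq:goal}
U_i(\tau_i,\sigma^*_{-i})\preceq U_i(\sigma^*)\qquad\text{for every player $i$ and every strategy $\tau_i$.}
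\end{equation}
Such a profile is a secure equilibrium. Indeed, the first coordinate gives the Nash property, and the second shows that a deviation which preserves the deviator's payoff cannot lower the total payoff of his opponents.

\subsection{Games with Deterministic Transitions}

In the second model, each set $S(s,a)$ has a single element, which we denote by $sa$. A profile then generates a single play, and the sets $S$ and $A(s)$ are allowed to have any cardinality.

\section{The Main Results}\label{sec:results}

Both theorems below are due to De Pril et al.\ \cite{DFKSV14}. We state them in the stronger, sum-secure form that their proofs also yield.

\begin{theorem}\label{th1}
Every perfect information game with probabilistic transitions, countably many states, finite action sets and bounded continuous payoff functions has a sum-secure equilibrium, and hence a secure equilibrium.
\end{theorem}

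\begin{theorem}\label{th2}
Every perfect information game with deterministic transitions, arbitrary state and action sets and Borel payoff functions of finite range has a sum-secure equilibrium, and hence a secure equilibrium.
\end{theorem}

The subject of this paper is Theorem~\ref{th1}. The only result that our proof of it quotes is the bounded convergence theorem. Theorem~\ref{th2} already has a short proof in \cite{DFKSV14}, by a perturbation of the payoffs followed by a sketch of the Mertens--Neyman argument. We write that argument out directly for the order $\preceq$, and claim no new idea for it.

\section{The Proof of Theorem \ref{th1}}\label{sec:proof1}

Fix a game as in Theorem~\ref{th1}. Maxima and minima of vectors refer to $\preceq$, while sums and limits are taken coordinatewise.

\subsection{Preliminaries}

The order $\preceq$ is total, and it is preserved by translations and by multiplication by nonnegative numbers. We need two further properties. By a \emph{rectangle} we mean a product $I\times J$ of two nonempty compact intervals, which may be single points.

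\begin{lemma}\label{lem:order}
\textup{(a)} If $\sum_k x_k$ and $\sum_k y_k$ converge in $\mathbb{R}^2$ and $x_k\preceq y_k$ for all $k$, then $\sum_k x_k\preceq\sum_k y_k$.

\textup{(b)} In a rectangle ordered by $\preceq$, every subset has a least upper bound.
\end{lemma}

\begin{proof}
(a) The first coordinates compare term by term. If the two sums have the same first coordinate, then so do $x_k$ and $y_k$ for every $k$, and then the second coordinates also compare term by term.

(b) Given $X\subseteq I\times J$, let $\alpha$ be the supremum in $I$ of the first coordinates of the points of $X$. Let $\beta$ be the supremum in $J$ of $\{t:(\alpha,t)\in X\}$. In both cases the supremum of the empty set is the left endpoint of the interval. Then $(\alpha,\beta)$ is the least upper bound of $X$ in $I\times J$.\qed
\end{proof}

For a player $i$ and a state $s$, let $R_i(s)$ be the smallest rectangle containing the bounded set $U_i(\mathcal{C}(s))$. Let $\mathcal{F}_i$ be the set of functions $f:S\to\mathbb{R}^2$ such that $f(s)\in R_i(s)$ for all $s$. For $f\in\mathcal{F}_i$ and $a\in A(s)$, put
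$$f(s,a)=\sum_{z\in S(s,a)}q(s,a)(z)\,f(z).$$
Every successor $z$ of $s$ has $R_i(z)\subseteq R_i(s)$. Hence $f$ is bounded and $f(s,a)\in R_i(s)$.

The next lemma turns one-step inequalities into inequalities between payoffs. It is the only place where continuity is used.

\begin{lemma}\label{lem:limit}
Let $f\in\mathcal{F}_i$, let $\sigma$ be a profile and let $s$ be a state. Suppose that $f(z)\preceq f(z,\sigma(z))$ at every state $z$ that is visited with positive probability when $\sigma$ is used from $s$ onwards. Then $f(s)\preceq U_i(\sigma|s)$. The same holds with both inequalities reversed.
\end{lemma}

\begin{proof}
Let $p$ be the random play generated by $\sigma$ from $s$, and let $z^0=s,z^1,z^2,\ldots$ be its states from $s$ onwards. Put $x_n=\mathbb{E}[f(z^n)]$. These expectations are countable sums, so Lemma~\ref{lem:order}(a) gives
$$x_n\preceq\mathbb{E}[f(z^n,\sigma(z^n))]=x_{n+1}.$$
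The decreasing sets $\mathcal{C}(z^n)$ form a neighborhood base at $p$, and $U_i$ is continuous. Therefore the rectangles $R_i(z^n)$ shrink to the point $U_i(p)$, and so $f(z^n)\to U_i(p)$. By bounded convergence, $x_n\to U_i(\sigma|s)$. Using Lemma~\ref{lem:order}(a) again,
$$U_i(\sigma|s)-f(s)=\sum_{n\geq0}(x_{n+1}-x_n)\succeq 0.$$
The reversed statement is proved by reversing each inequality.\qed
\end{proof}

\subsection{A Solution of the Optimality Equations}

\begin{lemma}\label{lem:value}
For every player $i$, there is a $V_i\in\mathcal{F}_i$ such that, for all $s\in S$,
\begin{equation}\label{eq:value}
V_i(s)=
\begin{cases}
\max_{a\in A(s)}V_i(s,a) & \text{if } c(s)=i,\\
\min_{a\in A(s)}V_i(s,a) & \text{if } c(s)\neq i.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Order $\mathcal{F}_i$ by applying $\preceq$ at every state. By Lemma~\ref{lem:order}(b), every subset of $\mathcal{F}_i$ has a least upper bound. For $f\in\mathcal{F}_i$, let $(Tf)(s)$ be the right-hand side of \eqref{eq:value} with $f$ in place of $V_i$. It is well defined because $A(s)$ is finite, and it lies in $R_i(s)$. So $T$ maps $\mathcal{F}_i$ to itself, and it preserves the order by Lemma~\ref{lem:order}(a).

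The Knaster--Tarski argument now gives a fixed point. Let $V_i$ be the least upper bound of $X=\{f\in\mathcal{F}_i: f\preceq Tf\}$. Each $f\in X$ satisfies $f\preceq Tf\preceq TV_i$, so $V_i\preceq TV_i$. Applying $T$ shows that $TV_i\in X$, so also $TV_i\preceq V_i$.\qed
\end{proof}

\subsection{The Secure Equilibrium}

At each state $s$, let $\rho(s)$ be an action $a$ that maximizes $V_{c(s)}(s,a)$. By \eqref{eq:value}, we have $V_i(s)\preceq V_i(s,\rho(s))$ for every player $i$, whether or not he controls $s$. Thus Lemma~\ref{lem:limit} gives
\begin{equation}\label{eq:rational}
V_i(s)\preceq U_i(\rho|s)\qquad\text{for all $i\in N$ and $s\in S$.}
\end{equation}
Let $D$ be the set of states $s$ such that all actions on the path from $\widetilde{s}$ to $s$ agree with $\rho$. For $s\notin D$, let $L(s)$ be the player who first departs from $\rho$ on that path. Define
$$\sigma^*(s)=
\begin{cases}
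\rho(s) & \text{if } s\in D,\\
\text{an action $a$ that minimizes } V_{L(s)}(s,a) & \text{if } s\notin D.
\end{cases}$$

We verify \eqref{eq:goal}. Fix a player $i$ and a strategy $\tau_i$, and put $\pi=(\tau_i,\sigma^*_{-i})$. Let
$$f(s)=
\begin{cases}
U_i(\rho|s) & \text{if } s\in D,\\
V_i(s) & \text{if } s\notin D.
\end{cases}$$
Then $f\in\mathcal{F}_i$, since $U_i(\rho|s)$ is an average of $U_i$ over $\mathcal{C}(s)$. Also $V_i\preceq f$, by \eqref{eq:rational}. Take a state $s$ that is visited with positive probability under $\pi$, and let $a=\pi(s)$. We claim that $f(s,a)\preceq f(s)$.

If $s\in D$ and $a=\rho(s)$, then $S(s,a)\subseteq D$, and conditioning on the next state gives $f(s,a)=f(s)$.

In every other case $S(s,a)$ is disjoint from $D$, and
$$f(s,a)=V_i(s,a)\preceq V_i(s)\preceq f(s).$$
The middle inequality is immediate from \eqref{eq:value} if $c(s)=i$. If $c(s)\neq i$, then $a=\sigma^*(s)$, which in the present case forces $s\notin D$. Under $\pi$, only player $i$ can be the first to depart from $\rho$, so $L(s)=i$. Hence $a$ minimizes $V_i(s,\cdot)$, and \eqref{eq:value} gives $V_i(s,a)=V_i(s)$. This proves the claim.

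By the reversed form of Lemma~\ref{lem:limit},
$$U_i(\pi)\preceq f(\widetilde{s})=U_i(\rho)=U_i(\sigma^*),$$
where the last equality holds because play under $\sigma^*$ never leaves $D$. This is \eqref{eq:goal}, and Theorem~\ref{th1} is proved.\qed

\section{The Proof of Theorem \ref{th2}}\label{sec:proof2}

We follow Mertens and Neyman \cite{Mer87}; see Le Roux \cite{LR13} for a version of their argument with general preferences. Like the proof in \cite{DFKSV14}, it rests on Martin's theorem (\cite{Mar75}, see \cite[Theorem~20.5]{Kec95}): in a two-player perfect information game without chance, on a tree without leaves over an arbitrary set of moves, and for any Borel set $B$ of plays, either the first player can force the play into $B$ or the second can force it into the complement. Dummy moves reduce any order of turns to the usual alternating one.

Each $U_i$ is Borel and has finite range. Let $V_i(s)$ now be the largest $x$ in this range such that player $i$ can force $U_i\succeq x$ from state $s$. Since the range is finite, he cannot force $U_i\succ V_i(s)$ from $s$. By Martin's theorem, his opponents can jointly force $U_i\preceq V_i(s)$ from $s$.

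Generate a play $p$ as follows. Each player $i$ starts with a strategy that forces $U_i\succeq V_i(\widetilde{s})$. Whenever a state $s$ is reached at which $V_i$ is strictly larger than at all earlier states, he switches to a strategy that forces $U_i\succeq V_i(s)$ from $s$. He switches only finitely often, and his last strategy forces the largest value of $V_i$ along $p$. Hence $V_i(s)\preceq U_i(p)$ for all players $i$ and all states $s$ on $p$.

Let $\sigma^*$ follow $p$. If the first departure from $p$ is by player $i$, with action $a$ at state $s$, then his opponents force $U_i\preceq V_i(sa)$ from $sa$, and his own actions there are arbitrary. We have $V_i(sa)\preceq V_i(s)$, because player $i$ can move from $s$ to $sa$. So a unilateral deviation by player $i$ yields either $p$ itself or a play $p'$ with
$$U_i(p')\preceq V_i(sa)\preceq V_i(s)\preceq U_i(p).$$
Thus \eqref{eq:goal} holds, and Theorem~\ref{th2} is proved.\qed

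\section{Concluding Remarks}\label{sec:ccl}

\noindent\textbf{Monotonicity in place of approximation:} With continuous payoffs, Nash equilibria can be found as limits of equilibria of truncated games \cite{FL83}. Security does not survive limits of payoffs. For instance, let player~1 choose once between the payoff pairs $(0,0)$ and $(\varepsilon,1)$. Only the second choice is a secure equilibrium when $\varepsilon>0$, and only the first when $\varepsilon=0$. The reason is that $\preceq$ is not a closed relation. Our proof avoids this obstacle because the fixed point in Lemma~\ref{lem:value} needs no continuity of $T$, and because $\preceq$ is preserved by convergent series.\smallskip

\noindent\textbf{Lexicographic objectives:} Section~\ref{sec:proof1} never uses the formula for $U_i$, and Lemma~\ref{lem:order} extends to $\mathbb{R}^d$ by treating the coordinates in turn. So the same proof gives a profile satisfying \eqref{eq:goal} for arbitrary bounded continuous functions $U_i:\mathcal{P}\to\mathbb{R}^{d_i}$. Each player may thus have his own finite ranked list of objectives. The concluding section of \cite{DFKSV14} mentions a different extension, in which all players break ties by one common continuous function of the expected payoffs. Our argument covers that extension when the function is affine on the set of expected payoff vectors, and we make no claim about the nonlinear case.\smallskip

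\noindent\textbf{Subgame-perfect secure equilibrium:} As in \cite{DFKSV14}, punishing a deviator may be costly for the punishers. The proof therefore does not settle the question, raised there, of whether the equilibrium in Theorem~\ref{th1} can be chosen to be secure in every subgame.

\end{document}
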